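# Two-Loop Corrections to the $B\to\pi$ Light-Cone Sum Rules beyond the Large-$\beta_0$ Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axial-current sum rules for the $B\to\pi$ form factors with $B$-meson distribution amplitudes contain two hard-collinear functions, known at two loops only in the large-$\beta_0$ approximation. We determine the missing colour structures for the entire twist-two contribution. A transverse special conformal Ward identity shows that, at a fixed point, the A-type spectral density obeys a Wandzura–Wilczek relation to all orders. Together with the collinear identity, it fixes both spectral densities in terms of their endpoint values and the evolution kernel of $\phi_B^+$. We obtain the complete two-loop B-type function in the $\overline{\rm MS}$ scheme, and the two-loop A-type function with the three-particle operators separated by conformal symmetry. The method reproduces the one-loop results and the known $\mathcal O(\alpha_s^2\beta_0)$ B-type density. In the heavy-quark limit, naive non-Abelianization overestimates the two-loop B-type term by nearly a factor of two.

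## 1 Introduction

The exclusive determination of $|V_{ub}|$ rests on the $B\to\pi$ form factors. At large recoil, soft-collinear effective theory (SCET) splits them into an A-type and a B-type term [1],
$$
f^i_{B\pi}=C_i^{A}\,\xi_\pi+\int_0^1 d\tau\,C_i^{B}(\tau)\,\Xi_\pi(\tau). \tag{1.1}
$$
The coefficients $C^A$ are known at two loops [2] and $C^B$ at one loop [1, 3]. The hadronic quantities can be computed from light-cone sum rules with $B$-meson light-cone distribution amplitudes (LCDAs) [4, 5].

For these sum rules the one-loop jet functions [5–7] and the tree-level power corrections [8] are available. Huang, Li, Lü, Shi and Yu [9] added the two-loop fermion-bubble graphs and replaced $N_f$ by $-3\beta_0/2$. They left open the remaining two-loop terms and the quality of this approximation. Calculations with light-meson LCDAs have also reached $\mathcal O(\alpha_s^2\beta_0)$ [10].

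We obtain the remaining terms from conformal symmetry, building on three earlier ideas. Two-loop coefficient functions of two-photon processes can be reconstructed from a conformal limit of QCD [11, 12]. "Kinematic" higher-twist terms can be defined as descendants of twist-two operators [13]. The evolution kernel of $\phi_B^+$ commutes with a deformed special conformal generator [14].

As input we use the one-loop spectator-scattering jet function [1, 3], the two-loop $B\to\gamma\ell\nu$ jet function [15], and the three-loop evolution kernel [16, 17]. The transverse correlator that appears below is a heavy-light analogue of those in Ref. [12] and is only an intermediate step. The new results concern the longitudinal current that interpolates the pion:

1. An all-order relation between the A-type and transverse spectral densities at a fixed point, Eq. (2.19), and the all-order form (2.20) of the A-type and B-type densities.
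2. The complete two-loop B-type jet function, differential in $\tau$, Eq. (2.24).
3. The two-loop twist-two A-type jet function with all colour structures, Eq. (2.27).

Like Ref. [9], we do not compute loop corrections to the three-particle term. We separate that term by a process-independent conformal condition instead of minimal subtraction. The conversion between the two prescriptions is given at $\mathcal O(\alpha_s)$ and $\mathcal O(\alpha_s^2\beta_0)$, and its other two-loop terms remain unknown. The LCDA $\phi_B^+$ is always the $\overline{\rm MS}$ one.

Section 2 derives and solves the Ward identities and gives the two-loop results. Section 3 examines the new terms in the heavy-quark limit, and Section 4 concludes. The appendices contain an independent one-loop check, the renormalized Wandzura–Wilczek relation, and the spectral representations.

## 2 $B\to\pi$ sum rules at two loops

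We use light-like vectors with $n\cdot\bar n=2$ and $v=(n+\bar n)/2$, and set $p_\perp=0$. Our abbreviations are
$$
Q=n\cdot p,\quad \nu=-\bar n\cdot p,\quad a=\frac{\alpha_s}{4\pi},\quad L=\ln\frac{\mu^2}{Q\nu},\quad L_\omega=\ln\frac{\mu^2}{Q\omega},
$$
with $Q\sim m_b$ and $\nu\sim\Lambda$. A bar on a momentum fraction means $\bar\tau=1-\tau$. The correlation function is
$$
\int d^4x\,e^{ip\cdot x}\langle0|T\{\bar d\not n\gamma_5u(x),\,\bar u\gamma_\mu b(0)\}|\bar B\rangle=\Pi_n n_\mu+\Pi_{\bar n}\bar n_\mu .
$$
We start from its standard leading-power factorization [5–7, 9],
$$
\Pi_i=\tilde f_Bm_B\Big[C_i^A\,\Pi_A+\int_0^1d\tau\,C_i^B(\tau)\,\Pi_B(\tau)\Big],\qquad
\Pi_X=\int_0^\infty\frac{d\omega'}{\omega'+\nu}\,\Phi_X(\omega'). \tag{2.1}
$$
At tree level $C^A_{\bar n}=C^B_n=1$, $C^A_n=0$ and $C^B_{\bar n}=Q/m_b$. With $C_\pm=C_{\bar n}\pm(Q/m_B-1)C_n$, Borel parameter $\omega_M$ and threshold $\omega_s$, the sum rules read
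$$
f_\pi e^{-\frac{m_\pi^2}{Q\omega_M}}\Big\{\frac{Q}{m_B}f^+_{B\pi},\,f^0_{B\pi}\Big\}
=\tilde f_B\int_0^{\omega_s}\!d\omega'\,e^{-\omega'/\omega_M}\Big[C^A_\pm\Phi_A+\int_0^1\!d\tau\,C^B_\pm\Phi_B\Big]. \tag{2.2}
$$
At lowest order $\Phi_A=\phi_B^-$ and $\Phi_B=2\bar\tau\,aC_F\int_{\omega'}^\infty d\omega\,\phi_B^+/\omega$. Two-loop accuracy requires both densities at $\mathcal O(a^2)$.

### 2.1 Factorization formulae and operator basis

The light quarks are massless and the pion current is a flavour non-singlet. We may therefore anticommute $\gamma_5$ to the weak vertex and work with the conserved current $j^\mu=\bar d\gamma^\mu u$.

Then $\Pi_A$ and $\Pi_B$ are the correlators of $n\cdot j$ with the SCET currents
$$
J_A=\bar\chi(0)\not n\,h_v(0),\qquad J_B=\bar\chi(0)\not n\not{\!\mathcal A}_\perp(rn)\,h_v(0),
$$
where $\tau$ is conjugate to $r$. Spinor indices are left open, and Dirac matrices act on the light-quark index. We also need $\Pi_T$, the correlator of $j_\perp$ with $J_A$, normalized so that $\Phi_T=\phi_B^+$ at tree level.

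Write $\bar d_z=\bar d(z\bar n)[z\bar n,0]h_v(0)$. The operators defining $\phi_B^+$ and $\phi_B^-$ are
$$
O^\alpha(z)=\bar d_z\not{\bar n}\not n\gamma_\perp^\alpha,\qquad O_-(z)=4\,\bar d_z\not n .
$$
They have collinear twist two and three. The other twist-three operator, $O_3(z_1,z_2)$, is $O^\alpha(z_1)$ with $g\bar n^\mu G_{\mu\alpha}(z_2\bar n)$ inserted in the Wilson line.

We trade $O_-$ for a rotated twist-two operator. Let $\bar n_\xi=\bar n+\xi-\xi^2n/4$ with $\xi$ transverse, and define in $d=4-2\epsilon$ dimensions
$$
W(z)=-\frac{2}{1-\epsilon}\,\frac{\partial}{\partial\xi^\alpha}\,O^\alpha(z;\bar n_\xi)\Big|_{\xi=0}. \tag{2.3}
$$
This operator renormalizes like $O^\alpha$. Since $v\cdot\xi=0$, its $B$-meson matrix element is exactly that of $O_-$ with $\phi_B^-$ replaced by $\phi_B^+$. The light-quark equation of motion gives, for bare operators,
$$
(z\partial_z+1-\epsilon)\,O_-=(1-\epsilon)\,W+Y, \tag{2.4}
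$$
where $Y$ is an integral of $O_3$ [5, 18]. Hence $(W,O_3)$ is a basis. We allow for a shift $\hat O_3=O_3+\mathcal S\,W$, to be fixed below.

Put $x=s\bar n+tn+x_\perp$, so that $s\sim1/\Lambda$ and $t\sim1/Q$. At $x_\perp=0$ the factorization formulae are the operator expansions
$$
\begin{aligned}
T\{j_\perp^\alpha(x)J_A\}&=c_T(s,t)\otimes O^\alpha,\\
T\{n\cdot j(x)J_A\}&=c_A(s,t)\otimes W+c_3(s,t)\otimes\hat O_3,\\
T\{n\cdot j(x)J_B\}&=c_B(s,t)\otimes O^\alpha\gamma_{\perp\alpha}.
\end{aligned} \tag{2.5}
$$
From now on $\Pi_A$ and $\Phi_A$ denote the term with $W$, which we call the twist-two part.

Hard-collinear graphs are invariant under the Lorentz transformations that fix $n$ and send $\bar n$ to $\bar n_\xi$. Choosing $\xi=x_\perp/s$ extends (2.5) to $x_\perp\ne0$, with $t\to x^2/4s$ and $\bar n\to\bar n_\xi$. The second replacement is a power correction, because $\xi\sim\sqrt{\Lambda/Q}$.

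The $x_\perp$ integral is therefore Gaussian. Up to an $s$-independent factor,
$$
\tilde\Phi_X(s)\equiv\int_0^\infty d\omega' e^{-i\omega's}\,\Phi_X(\omega')\;\propto\;s^{1-\epsilon}\int dt\,e^{iQt}\,c_X(s,t)\otimes\tilde\phi_B^+ . \tag{2.6}
$$

We use the Mellin transform $\varphi(\lambda)=\int_0^\infty d\omega\,\omega^{\lambda-1}\phi_B^+(\omega)$, with contours in $0<{\rm Re}\,\lambda<1$. Boost invariance and dimensional analysis give
$$
\tilde\Phi_X(s)=\int\frac{d\lambda}{2\pi i}\,\varphi(\lambda)\,\Gamma(1-\lambda)\,(is)^{\lambda-1}f_X(\lambda,\ell),\qquad \ell=\ln\frac{is\mu^2}{Q}. \tag{2.7}
$$
At each order $f_X$ is a polynomial in $\ell$. In the twist-two expansions the antiquark lies between the two currents, $0\le z\le s$. So $f_T$ and $f_B$ are analytic and polynomially bounded in a right half-plane of $\lambda$.

In momentum space we write
$$
\Pi_X=\int\frac{d\lambda}{2\pi i}\,\frac{\pi}{\sin\pi\lambda}\,\nu^{-\lambda}\varphi(\lambda)\,M_X(\lambda,L). \tag{2.8}
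$$
The jet function $M_X$ follows from $f_X$ by the rule $e^{\delta\ell}\to e^{\delta L}\,\Gamma(\lambda+\delta)/\Gamma(\lambda)$.

### 2.2 Conformal Ward identities for the correlation function

Massless QCD is conformally invariant, order by order in perturbation theory, when [19]
$$
\epsilon+\beta_0a+\beta_1a^2+\dots=0 . \tag{2.9}
$$
We impose this condition until Section 2.4. A special conformal transformation with parameter $b$ acts on the current as
$$
\delta_bj^\mu=\big[2(b\cdot x)(x\cdot\partial+d-1)-x^2\,b\cdot\partial\big]j^\mu+2b^\mu\,x\cdot j-2x^\mu\,b\cdot j . \tag{2.10}
$$
We need $\delta_n$, with $b=n$, and $\delta_\perp$, with $b$ transverse. The other ingredients of (2.5) transform as follows.

*The SCET currents.* The variation $\delta_n$ vanishes on all fields on the ray $rn$, so it annihilates $J_A$ and $J_B$. The variation $\delta_\perp$ vanishes on fields at the origin and on $n\cdot A(rn)$, so it annihilates $J_A$.

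These statements have no anomaly. The two generators lower the order of a current in the SCET expansion by two units and one unit, respectively. But $J_A$ has the lowest order, and $J_B$ lies only one unit above it.

*The heavy-quark line.* The transformation preserves the end point and tangent of this line and adds an acceleration. Hard-collinear fields do not couple to the line, so the bare coefficient functions are unchanged.

The counterterms are also unchanged. The acceleration comes with an extra power of the proper time, whereas the singularities at zero proper time are logarithmic. A power singularity would require an operator of twist lower by two, and there is none. Thus (2.5) holds for the bent line with the same coefficients, and the bending cancels between its two sides.

*The light-ray operators.* For $b\cdot\bar n=0$ the variation lowers the twist and so annihilates $O^\alpha$. For $b=v$ it is known from Ref. [14]. By linearity, for all $b$ and $\bar n$,
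$$
\delta_bO^\alpha=2(b\cdot\bar n)\,\mathcal K O^\alpha,\qquad \mathcal Kz^{\lambda-1}=k(\lambda)\,z^\lambda, \tag{2.11}
$$
where, with $S_1=S_1(\lambda)=\psi(1+\lambda)+\gamma_E$,
$$
k(\lambda)=\lambda+1-\epsilon+aC_F\Big(4S_1+\frac{2S_1}{\lambda}-3\Big)+\mathcal O(a^2). \tag{2.12}
$$
Differentiating (2.11) with respect to the direction $\bar n$ gives the exact relation
$$
\delta_\perp W=-\frac{4}{1-\epsilon}\,\mathcal K\,b_\alpha O^\alpha . \tag{2.13}
$$

By twist and rotational invariance, $\delta_\perp O_3=\mathcal R\,b_\alpha O^\alpha$ for some kernel $\mathcal R$. It is of order $a$, because $O_3$ is classically invariant. Since $\mathcal K$ is invertible on Mellin components, there is exactly one shift for which
$$
\delta_\perp\hat O_3=0,\qquad\text{namely}\qquad \mathcal S=\tfrac14(1-\epsilon)\,\mathcal R\mathcal K^{-1}. \tag{2.14}
$$
This is our definition of the genuine three-particle operator. It does not refer to any process.

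We now vary (2.5) at $x_\perp=0$. For $b=n$, Eq. (2.10) reduces to $4s(s\partial_s+d-1)$ on $j_\perp$ and to $4s(s\partial_s+d-2)$ on $n\cdot j$, both at fixed $t$.

For transverse $b$ it gives
$$
\delta_\perp\,n\cdot j=-4s\,b\cdot j-4st\,b\cdot\partial\,(n\cdot j).
$$
At $x_\perp=0$ the derivative acts only through $\xi=x_\perp/s$, so the last term is suppressed by $t/s\sim\Lambda/Q$. Equations (2.13) and (2.14) then give $c_A\otimes\mathcal K=(1-\epsilon)\,s\,c_T$.

Inserting these variations into (2.6) and (2.7), we find
$$
\begin{aligned}
(\lambda+1-\epsilon+\partial_\ell)\,f_T(\lambda)&=k(\lambda)\,f_T(\lambda+1),\\
(\lambda-\epsilon+\partial_\ell)\,f_B(\lambda)&=k(\lambda)\,f_B(\lambda+1),\\
(1-\epsilon)\,f_T(\lambda)&=k(\lambda)\,f_A(\lambda+1).
\end{aligned} \tag{2.15}
$$
The last identity determines $f_A$ with no free constant.

### 2.3 Solution to all orders

The function $k$ follows from the evolution kernel $\mathcal H$ of $\phi_B^+$ [14]. Through three loops, Eq. (19) of Ref. [16] reads in position space
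$$
\mathcal Hz^{\lambda-1}=\big[\Gamma_c\ln(i\mu z)+E(\lambda)\big]z^{\lambda-1},\qquad
E=\Gamma_cS_1+\int_0^1\frac{dx\,x^\lambda}{1-x}\,h(x)+\text{const}.
$$
Here $\Gamma_c=4C_Fa+\Gamma_1a^2+\dots$ is the cusp anomalous dimension. The function $h=a^2h^{(2)}+a^3h^{(3)}$ vanishes at $x=1$, and
$$
h^{(2)}=-4C_F\ln x\Big[\beta_0+2C_F\Big(\ln x-\frac{1+x}{x}\ln(1-x)-\frac32\Big)\Big].
$$
The function $h^{(3)}$ is given in terms of classical polylogarithms in the Supplemental Material of Ref. [16].

The relation $[\mathcal H,\mathcal K]=0$ is equivalent to $\Gamma_c\,k'/k=E(\lambda+1)-E(\lambda)$. The anomalous part of $k$ comes from logarithmically divergent graphs and grows only like powers of $\ln\lambda$. This fixes the integration constant, and we obtain
$$
k(\lambda)=(\lambda+1)\frac{V(\lambda)}{V(\lambda+1)},\qquad
\ln V(\lambda)=-\frac1{\Gamma_c}\int_0^1\frac{dx}{1-x}\,\frac{x^\lambda-1}{\ln x}\,h(x). \tag{2.16}
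$$
At first order,
$$
\ln V=a\,(C_Fw_1-\beta_0S_1),\qquad w_1(\lambda)=3S_1-2S_1^2+\frac{2S_1}{\lambda}-2\zeta_2, \tag{2.17}
$$
which reproduces (2.12).

Define
$$
F_\delta=e^{\delta\ell}\,\frac{\Gamma(\lambda+\delta-\epsilon)}{\Gamma(\lambda+1)}\,\frac{\Gamma(1-\delta)}{\Gamma(1+\delta)}\,\frac{V(\lambda)}{V(-\delta)} .
$$
The general solution of (2.15) is
$$
f_T=\mathcal J_A(\partial_\delta)\,(\lambda+\delta-\epsilon)F_\delta,\qquad
f_A=(1-\epsilon)\,\mathcal J_A(\partial_\delta)F_\delta,\qquad
f_B=\mathcal J_B(\partial_\delta)F_\delta , \tag{2.18}
$$
taken at $\delta=0$, where $\mathcal J_A$ and $\mathcal J_B$ are polynomials at each order in $a$.

Substitution shows that these are solutions. To see that there are no others, take any solution and let $c(\lambda)$ be the coefficient of the highest power $\ell^m$ at its lowest order in $a$. By (2.15), $c$ has period one in the case of $f_T$, and $\lambda c$ has period one in the case of $f_B$.

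A periodic function that is analytic and polynomially bounded in a half-plane is constant. Subtracting a multiple of the solution with $\mathcal J=\partial_\delta^m$ therefore lowers $m$. Induction in $m$ and in the order of $a$ gives $f_T$ and $f_B$, and the third identity gives $f_A$.

Now take the four-dimensional fixed point, $\epsilon=0$. The power $(is)^{\lambda+\delta-1}$ corresponds to the density $\omega'^{-\lambda-\delta}/\Gamma(1-\lambda-\delta)$. The factor $\lambda+\delta$ thus acts as $-\omega'\partial_{\omega'}$, and
$$
\boxed{\;\Phi_A(\omega')=\int_{\omega'}^\infty\frac{d\omega}{\omega}\,\Phi_T(\omega)\;} \tag{2.19}
$$
So the Wandzura–Wilczek relation holds for the radiatively corrected spectral densities. Explicitly, for $X=A,B$,
$$
\Phi_X(\omega')=\mathcal J_X(\partial_\delta)\int\frac{d\lambda}{2\pi i}\,\frac{\varphi(\lambda)}{\omega'^\lambda}\Big(\frac{\mu^2}{Q\omega'}\Big)^{\delta}
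\frac{\Gamma(\lambda+\delta)\,\Gamma(1-\lambda)\,\Gamma(1-\delta)}{\Gamma(1-\lambda-\delta)\,\Gamma(1+\lambda)\,\Gamma(1+\delta)}\,\frac{V(\lambda)}{V(-\delta)}\bigg|_{\delta=0}. \tag{2.20}
$$
As $\omega'\to0$ the pole at $\lambda=-\delta$ dominates, and
$$
\Phi_X(0)=\int_0^\infty\frac{d\omega}{\omega}\,\mathcal J_X(L_\omega)\,\phi_B^+(\omega). \tag{2.21}
$$
Both endpoint values follow from known functions.

*A-type.* Equation (2.19) gives $\Phi_A(0)=\Pi_T(\nu=0)$, which is the amplitude for a real photon. Hence $\mathcal J_A=J_\gamma$, the non-singlet jet function of $B\to\gamma\ell\nu$. Singlet graphs vanish through two loops by Furry's theorem [15].

*B-type.* For $p^2\ll Q\Lambda$ the discontinuity comes from collinear intermediate states. For these, $J_B$ factorizes onto $\phi_B^+$ and the leading-twist light-meson operator, with a kernel proportional to [1, 3]
$$
\frac{1}{\omega\bar u}\big[\delta(\tau-\bar u)+a\,j_\parallel(\tau;u,\omega)\big].
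$$
The correlator of that operator with $n\cdot j$ has a spectral density proportional to [20]
$$
u\bar u\,\Big[1+aC_F\Big(5-2\zeta_2+\ln^2\frac{\bar u}{u}\Big)\Big].
$$
Convolving the two and normalizing to the lowest order gives
$$
\mathcal J_B=aC_F\Big\{2\bar\tau+a\big[2\bar\tau C_FL_\omega^2+b_1(\tau)L_\omega+b_0(\tau)\big]\Big\},
$$
where $b_0$ and $b_1$ are defined by
$$
2\bar\tau C_FL_\omega^2+b_1L_\omega+b_0=\int_0^1du\,2u\,j_\parallel(\tau;u,\omega)+2\bar\tau C_F\Big(5-2\zeta_2+\ln^2\frac{\tau}{\bar\tau}\Big). \tag{2.22}
$$
This endpoint value does not rely on conformal symmetry and holds for any $N_f$.

### 2.4 Two-loop jet functions in QCD

The results are expressed through
$$
P_m=\partial_\delta^m\Big[e^{\delta(L+2\gamma_E)}\,\frac{\Gamma^2(\lambda+\delta)}{\Gamma^2(\lambda)}\Big]_{\delta=0}.
$$
With all polygamma functions evaluated at $\lambda$,
$$
\begin{aligned}
P_1&=L+2\psi+2\gamma_E,\qquad P_2=P_1^2+2\psi',\\
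P_4&=P_1^4+12\psi'P_1^2+8\psi''P_1+12\psi'^2+2\psi''' .
\end{aligned} \tag{2.23}
$$

**The B-type function.** In $d$ dimensions the single one-loop graph is proportional to
$$
\tau^{-\epsilon}\bar\tau^{1-\epsilon}\int_0^1dy\,(\nu+y\omega)^{-1-\epsilon},
$$
so that $f_B^{(1)}\propto e^{\epsilon\ell}/\lambda$. The product $f_B^{(1)}V$ is then proportional to $F_{\delta=\epsilon}$ and solves (2.15) exactly.

We subtract $af_B^{(1)}V$ from $f_B$ on the curve (2.9). The remainder starts at order $a^2$, where $\epsilon$ can be set to zero. By (2.18) it contributes a combination of the $P_m/\lambda$ to $M_B$.

Since $V(0)=1$, the endpoint value (2.22) fixes this combination. In four dimensions and for arbitrary $N_f$,
$$
\boxed{\;\lambda M_B=2\bar\tau\,aC_F+a^2C_F\Big\{2\bar\tau\big[C_F(P_2+w_1)-\beta_0S_1\big]+b_1(\tau)P_1+b_0(\tau)\Big\}\;} \tag{2.24}
$$
No twist-three operator is involved, so this is the complete $\overline{\rm MS}$ result.

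The tree-level $C^B$ is independent of $\tau$, so the two-loop sum rule needs only $\bar b_m=\int_0^1d\tau\,b_m$. For $N_c=3$ and $N_f=4$, the integrated jet function of Ref. [1] for the asymptotic light-meson LCDA is
$$
\int d\tau\,du\,2u\,j_\parallel=\frac43L_\omega^2+\Big(\frac{19}3-\frac{\pi^2}9\Big)L_\omega+\frac{169}{18}-\frac{2\pi^2}9-\frac83\zeta_3 .
$$
The $N_f$ dependence of $j_\parallel$ is the vacuum-polarization term $\beta_0(L_\omega-\ln\bar u+5/3)\,\delta(\tau-\bar u)$. The last term of (2.22) integrates to $5C_F$. For $N_c=3$ we therefore have
$$
\bar b_1=\beta_0-2-\frac{\pi^2}{9},\qquad \bar b_0=\frac{19}{6}\beta_0-\frac{31}{3}-\frac{2\pi^2}{9}-\frac83\zeta_3 . \tag{2.25}
$$
The $\beta_0$ part agrees with the two-loop graphs of Ref. [9] for all $\omega'/\omega$, as shown in Appendix C.

**The A-type function.** The two-loop coefficient is linear in $N_f$. It is thus the sum of its value at $\beta_0=0$ and a term proportional to $\beta_0$. The first part follows from the four-dimensional fixed point, where $N_f$ is tuned so that $\beta_0=-\beta_1a+\dots$.

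In QCD we define $\hat O_3$ with the kernel $\mathcal S$ of that fixed point. This kernel is independent of $N_f$ and leaves the $\beta_0$ term untouched.

With $c_1=-1-\zeta_2$, the on-shell jet function of Ref. [15] at $\beta_0=0$ is
$$
\begin{aligned}
J_\gamma={}&1+aC_F(L_\omega^2+c_1)+a^2C_F^2\Big[\tfrac12L_\omega^4+c_1L_\omega^2-(6\zeta_2+4\zeta_3)L_\omega\Big]\\
&+a^2C_FC_A\Big[\big(\tfrac43-2\zeta_2\big)L_\omega^2+\big(\tfrac{32}9-14\zeta_3\big)L_\omega\Big]+a^2c_2 .
\end{aligned} \tag{2.26}
$$
Here $c_2$ is the coefficient of $a^2$ in their $J(p^2=-\mu^2)$, evaluated at $T_FN_f=11C_A/4$.

We insert (2.26) into (2.18) and use
$$
\frac{\Gamma(1-\delta)}{\Gamma(1+\delta)}=e^{2\gamma_E\delta}\big(1+\tfrac23\zeta_3\delta^3+\dots\big),\qquad
-w_1(-\delta)=(3\zeta_2-2\zeta_3)\,\delta+3(\zeta_3+\zeta_4)\,\delta^2+\dots
$$
The three contributions to $C_F^2P_1$ cancel, since $-(6\zeta_2+4\zeta_3)+8\zeta_3+(6\zeta_2-4\zeta_3)=0$. Adding the $\beta_0$ term from Appendix B, we obtain
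$$
\boxed{\begin{aligned}
\lambda M_A={}&1+aC_F\,(P_2+c_1+w_1)\\
&+a^2C_F^2\Big[\tfrac12P_4+(c_1+w_1)P_2+\tfrac12w_1^2+c_1w_1+6\zeta_3+6\zeta_4\Big]\\
&+a^2C_FC_A\Big[\big(\tfrac43-2\zeta_2\big)P_2+\big(\tfrac{32}9-14\zeta_3\big)P_1\Big]+a^2\big[c_2+w_2(\lambda)\big]\\
&+a^2C_F\beta_0\Big[M_\beta(\lambda,L)+\frac{5}{3\lambda^2}-\frac1{\lambda^3}\Big].
\end{aligned}} \tag{2.27}
$$

The function $w_2$ is the second-order term of $\ln V$ at the fixed point,
$$
\begin{aligned}
w_2={}&-\frac1{4C_F}\int_0^1\frac{dx}{1-x}\,\frac{x^\lambda-1}{\ln x}\,h^{(3)}(x)\Big|_{\beta_0=0}\\
&-C_FC_A\big(\tfrac43-2\zeta_2\big)w_1-(7C_A^2+11C_FC_A)\,S_1 .
\end{aligned} \tag{2.28}
$$
Its second term comes from expanding $1/\Gamma_c$. Its third term is $\beta_1S_1$, which arises from setting $\beta_0=-\beta_1a$ in (2.17).

The function $M_\beta$ is the result of Ref. [9]. If $a^2C_F\beta_0J_\beta$ is the two-loop term of $J^{(-)}_{\bar n}$ in their Eq. (C.4) after $N_f\to-3\beta_0/2$, then
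$$
M_\beta=\frac{\sin\pi\lambda}{\pi}\int_0^\infty\frac{d\omega}{\omega+\nu}\Big(\frac\nu\omega\Big)^\lambda J_\beta . \tag{2.29}
$$

At $\beta_0=0$ the product $\tilde f_BC^A\Phi_A$ is independent of $\mu$, because by (2.19) it inherits this property from the transverse correlator. In QCD a dependence of order $a^2\beta_0$ remains, from the running of $a$ in $\mathcal S$. It cancels against the three-particle term.

## 3 The new corrections in the heavy-quark limit

At a fixed pion-channel threshold $s_0=Q\omega_s$, the limit $m_b\to\infty$ confines the sum rule to $\omega'\ll\Lambda$. The corrections can then be read off analytically.

### 3.1 Endpoint logarithms of the A-type term

Let $y=\ln(\omega/\omega')$. Inserting the uncorrected Wandzura–Wilczek relation into the $\overline{\rm MS}$ densities of Refs. [6, 9] gives $\int d\omega\,\phi_B^+/\omega$ with the weight
$$
1+aC_F\big(L_\omega^2-y^2-y+\zeta_2-1\big)+a^2C_F\beta_0\big(\tfrac16y^3+\dots\big).
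$$
By contrast, Eq. (2.21) shows that at the fixed point the twist-two part has no endpoint logarithms at any order. Its limit is the $B\to\gamma\ell\nu$ convolution itself. In this limit, the two-loop term missed by naive non-Abelianization is exactly the $a^2$ term of (2.26).

In QCD, the term $-1/\lambda^3$ in (2.27) contributes $-y^3/6$ and cancels the leading logarithm of Ref. [9]. The only endpoint logarithms left through two loops are
$$
-a^2C_F\beta_0\Big[\tfrac12y^2+\big(L_\omega+\tfrac{19}6-2\zeta_2\big)y\Big]. \tag{3.1}
$$
These statements concern the twist-two part. The three-particle term may have endpoint logarithms of its own.

### 3.2 Size of the B-type term

Let $\langle\cdots\rangle$ denote the average with weight $\lambda_B\,\phi_B^+/\omega$, where $1/\lambda_B=\varphi(0)$. Relative to its lowest order, $\int d\tau\,\Phi_B(0)$ equals $1+a(r_\beta+r_0)$ with
$$
r_\beta=\beta_0\Big(\langle L_\omega\rangle+\frac{19}6\Big),\qquad
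r_0=\frac43\langle L_\omega^2\rangle-\Big(2+\frac{\pi^2}9\Big)\langle L_\omega\rangle-15.73 . \tag{3.2}
$$
Naive non-Abelianization keeps only $r_\beta$.

As an illustration, take $\phi_B^+=\omega e^{-\omega/\lambda_B}/\lambda_B^2$ at $\mu=1.5$ GeV, with $\lambda_B=0.35$ GeV, $Q=m_B$ and $N_f=4$. Then
$$
\langle L_\omega\rangle=\ln\frac{\mu^2e^{\gamma_E}}{Q\lambda_B}=0.77,\qquad \langle L_\omega^2\rangle=\langle L_\omega\rangle^2+\zeta_2=2.24 .
$$
This gives $r_\beta=32.8$ and $r_0=-15.1$. The complete coefficient is $17.7$, about $54\%$ of the large-$\beta_0$ estimate. At the physical $b$-quark mass one should use the full $\omega'$ dependence given in Appendix C.

## 4 Conclusion

We have extended the two-loop jet functions of the $B\to\pi$ sum rules from the $\beta_0$ term to all colour structures, for the whole contribution of $\phi_B^+$. The central step is the transverse conformal Ward identity, which ties the pion channel to the transverse-photon channel. Equations (2.24) and (2.27), with the known hard coefficients, give the twist-two part of the sum rules (2.2) at next-to-next-to-leading order. By (1.1), the same jet functions apply to the tensor form factor.

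A complete leading-power prediction still needs the loop corrections to the coefficient of $\hat O_3$. Using an $\overline{\rm MS}$ three-particle LCDA at this accuracy would also need the two-loop kernel $\mathcal R$. We have computed neither, and we have not repeated the fit of $|V_{ub}|$.

## A One-loop check of the transverse Ward identity

With $r=\omega/\nu$, the $\overline{\rm MS}$ jet function multiplying $\phi_B^-$ is [5, 6]
$$
1+aC_F\Big[2\big(L-\ln(1+r)\big)^2-L^2-\Big(1-\frac2r\Big)\ln(1+r)+c_1\Big].
$$
Put $A=S_1(\lambda-1)$. The transform (2.29) of this function is
$$
M_-=1+aC_F\big[2(L+A)^2-L^2+2\psi'(\lambda)-2\zeta_2+A+2S_1+c_1\big].
$$
Comparison with (2.27) gives
$$
M_-=\lambda M_A+aC_F\,\frac{2A-1}{\lambda}+\mathcal O(a^2). \tag{A.1}
$$

Decompose the $\overline{\rm MS}$ operator as $O_-=\sigma W+(\text{terms in }\hat O_3)$. In the basis $(O_-,O_3)$ the three-particle coefficient vanishes at tree level, so $M_A=M_-\sigma$ at order $a$. Our result therefore predicts
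$$
\sigma(\lambda)=\frac1\lambda\Big[1-aC_F\,\frac{2A-1}{\lambda}\Big]. \tag{A.2}
$$
We now compute $\sigma$ without reference to the correlator.

Between conserved currents, the gluon propagator differs from a conformally invariant one by the factor $(-y_{12}^2)^\epsilon$, where $y_{12}=y_1-y_2$. Since $\delta_by_{12}^2=2b\cdot(y_1+y_2)\,y_{12}^2$, the one-loop anomaly is the evolution kernel evaluated with the extra weight $b\cdot(y_1+y_2)$ (see also Ref. [19]).

For transverse $b$ this weight vanishes on both Wilson lines and in the local self-energy counterterm. It also makes the heavy-light exchange graph finite. Only the graph joining the antiquark to the light-like line remains.

Let $\mathcal F$ be the product of the antiquark field and the weight. Combining the two propagators with a Feynman parameter $\alpha$ gives the kernel
$$
2aC_F\,z\int_0^1d\alpha\,\bar\alpha\int_0^1d\beta\;\partial_\mu\mathcal F\big((1-\alpha\beta)z\bar n\big)\not{\bar n}\gamma^\mu .
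$$
For unit weight, multiplication by $\not{\bar n}$ returns the nonlocal Lange–Neubert term $4aC_F\int_0^1d\alpha\,(\bar\alpha/\alpha)[O(z)-O(\bar\alpha z)]$. This confirms the normalization.

For the weight $b\cdot y$, the derivative must act on the weight. Adding the classical variation $z\,\bar d_z\not{\bar n}\not b$, we find $\delta_\perp O_-=-4\mathcal K_\perp b_\alpha O^\alpha$, where $\mathcal K_\perp z^{\lambda-1}=k_\perp(\lambda)z^\lambda$ and
$$
k_\perp=1+2aC_F\int_0^1d\alpha\,d\beta\,\bar\alpha\,(1-\alpha\beta)^{\lambda-1}=1+2aC_F\Big(\frac{S_1}{\lambda}-\frac1{\lambda+1}\Big).
$$
By (2.13) and (2.14), $\sigma(\lambda)=k_\perp(\lambda-1)/k(\lambda-1)$. Inserting (2.12) at $\epsilon=0$ gives precisely (A.2).

## B The Wandzura–Wilczek relation for renormalized operators

Reference [9] gives the coefficient of $O_-$, whereas (2.27) needs that of $W$. At orders $a$ and $a^2\beta_0$ a single, possibly dressed, gluon is exchanged.

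Such graphs do not mix $O_3$ into two-particle operators. A gluon joining the field strength to a Wilson line gives zero by rotational invariance. One joining it to an antiquark of momentum $q$ gives $\bar d(q)\not q\not{\bar n}=0$.

By (2.4), the two-particle part of the renormalized $O_-$ is therefore $Z_-\,g\,Z_+^{-1}W$, where
$$
g=\frac{1-\epsilon}{\lambda-\epsilon},\qquad \lambda=z\partial_z+1 .
$$
Each $Z_\pm-1$ consists of $z_c\ln z$ and of pure poles that depend only on $\lambda$, with
$$
z_c=\frac{2aC_F}{\epsilon}+a^2C_F\beta_0\Big(\frac{5}{3\epsilon}-\frac1{\epsilon^2}\Big).
$$
Since $[\ln z,g]=g/(\lambda-\epsilon)$, we have
$$
Z_-\,g\,Z_+^{-1}=g\Big[1+\frac{z_c}{\lambda-\epsilon}+\text{pure poles}\Big].
$$
The poles must cancel, because both operators are renormalized. As $\epsilon\to0$ this leaves
$$
\frac1\lambda\Big[1+\frac{2aC_F}{\lambda^2}+a^2C_F\beta_0\Big(\frac5{3\lambda^2}-\frac1{\lambda^3}\Big)\Big]. \tag{B.1}
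$$
Multiplying by $M_-$ and keeping the $\beta_0$ term gives the last line of (2.27). The difference between (B.1) and (A.2) at order $a$ is the effect of the shift $\mathcal S$.

## C Spectral representations

Let $x=\omega'/\omega$, and let $\phi_V$ be the function with Mellin transform $V\varphi$. Closing the contour in (2.20) to the left for $x<1$ and to the right for $x>1$ gives
$$
\Phi_X(\omega')=\mathcal J_X(\partial_\delta)\int_0^\infty\frac{d\omega}{\omega}\,\frac{e^{\delta L_\omega}R_\delta(x)}{V(-\delta)}\,\phi_V(\omega)\Big|_{\delta=0}, \tag{C.1}
$$
with
$$
R_\delta=\theta(1-x)\,{}_2F_1(\delta,1+\delta;1;x)-\theta(x-1)\,\frac{\delta}{x^{1+\delta}}\,{}_2F_1\Big(1+\delta,1+\delta;2;\frac1x\Big).
$$
Together with (2.26), this generates all terms of the two-loop $\Phi_A$ that are not proportional to $\beta_0$.

Now write $\Phi=\int_0^\infty(d\omega/\omega)\,\rho(x)\,\phi_B^+(\omega)$. The functions $1/\lambda$, $P_1/\lambda$ and $(P_2+w_1)/\lambda$ correspond to
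$$
\begin{aligned}
\rho_0&=\theta(1-x),\\
\rho_1&=\theta(1-x)\,\big[L_\omega-\ln\bar x\big]+\theta(x-1)\ln\Big(1-\frac1x\Big),\\
\rho_2&=\theta(1-x)\,\big[L_\omega^2-(2L_\omega+3-2\ln x)\ln\bar x+2{\rm Li}_2(x)\big]\\
&\quad+2\,\theta(x-1)\,\big[L_\omega-\ln(x-1)\big]\ln\Big(1-\frac1x\Big),
\end{aligned}
$$
and $-S_1/\lambda$ corresponds to $\rho_0\ln\bar x$. Equation (2.24) becomes
$$
\rho_B=2\bar\tau\,aC_F\,\rho_0+a^2C_F\Big\{2\bar\tau\big[C_F\rho_2+\beta_0\,\rho_0\ln\bar x\big]+b_1(\tau)\rho_1+b_0(\tau)\rho_0\Big\}. \tag{C.2}
$$
After integration over $\tau$, its $\beta_0$ part is
$$
a^2C_F\beta_0\Big[\theta(1-x)\Big(L_\omega+\frac{19}6\Big)+\theta(x-1)\ln\Big(1-\frac1x\Big)\Big].
$$
This is the two-loop term of $\boldsymbol\Phi_n^+$ in Appendix C of Ref. [9], which was not used in deriving (2.24).

The one-loop A-type kernel is $aC_F(\rho_2+c_1\rho_0)$. The $\beta_0$ part of $\Phi_A$ is the two-loop term of $\boldsymbol\Phi^-_{\bar n}$ in Ref. [9], evaluated on $\int_\omega^\infty d\eta\,\phi_B^+(\eta)/\eta$, plus the contribution of the kernel
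$$
a^2C_F\beta_0\,\rho_0\,\big(\tfrac56\ln^2x+\tfrac16\ln^3x\big).
$$
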